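# The homotopy groups of mod $2^r$ Moore spaces in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P^n(2^r)=S^{n-1}\cup_{2^r}e^n$ with $n\ge3$ and $r\ge3$. In every degree $i$ we determine $\pi_i(P^n(2^r))\otimes\mathbb Z/2^{r-1}$ in terms of homotopy groups of spheres. We determine $\pi_i(P^n(2^r))$ itself whenever $2^{r-1}$ annihilates the 2-torsion of $\pi_i(S^{n-1}\vee S^n)$. This holds, for example, if $r\ge i$, or if $r\ge6$ and $i\le n+18$.

## 1. Introduction

Throughout, $q=2^r$ and homotopy groups are localized at 2. For an abelian group $G$ we write $G/k=G/kG$ and $G[k]=\{x:kx=0\}$.

### Previous results

Wu [W] computed $\pi_i(P^n(2))$ in a range of low degrees. Zhu [Z], building on work with Pan and Jin, computed $\pi_i(P^n(2^r))$ for all $r\ge1$ in these ranges:

- $n=4,5,6$ and $i\le4n-6$;
- $n=7$ and $i\le19$;
- $n=8$ and $i\le21$.

He also states six groups with $n=9,10,11$. His method uses the first three cells of the fibre of the pinch map $P^n(q)\to S^n$, which confines it to $i\le 4n-6$. The later method of Yang, Lei and Wu [YLW] for suspended two-cell complexes has the same limit for Moore spaces.

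The results I know that hold in all degrees are structural. Cohen [C] split the loop space of a wedge of Moore spaces off $\Omega P^n(2^r)$ for $r\ge2$. Theriault [Th] proved $2^{r+1}\pi_*(P^n(2^r))=0$ for $n\ge4$ and $r\ge6$. Infinite families of summands are constructed in [HW], [B] and [ACL]. These results do not determine the groups.

### New results

Fix $n\ge3$. Define integers $e_d$ by
$$\prod_{d\ge2}(1-z^{d-1})^{e_d}=1-z^{n-2}-z^{n-1}.$$
By Hilton's theorem,
$$A_i:=\operatorname{Tors}\pi_i(S^{n-1}\vee S^n)\cong\bigoplus_d\big(\operatorname{Tors}\pi_i(S^d)\big)^{e_d}.$$
Define $c_d$ and $f_d$ recursively by
$$e_d=c_{d-1}+f_d,\qquad f_d=c_d+c_{d/2}+c_{d/4}+\cdots,\tag{1}$$
where $c_x=0$ unless $x$ is an integer $\ge2$. We shall see that $c_d\ge0$. Put
$$B_i=(\mathbb Z/q)^{c_i}\oplus\begin{cases}
(\mathbb Z/2q)^{c_{i/2}}& i\equiv2 \bmod 4,\ i\ne6,14,\\
(\mathbb Z/q)^{c_{i/2}}& i=6,14,\\
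(\mathbb Z/q)^{f_{(i+1)/2}}& i\equiv3\bmod4,\ i\ne3,7,15,\\
(\mathbb Z/2q)^{f_{(i+1)/2}}& i=3,7,15,\\
0&\text{otherwise.}\end{cases}$$

**Theorem A.** Let $n\ge3$, $r\ge3$ and $i\ge2$.

1. There is an isomorphism $\pi_i(P^n(2^r))/2^{r-1}\cong(A_i\oplus B_i)/2^{r-1}$. In particular, for $s\le r-2$, the groups $\pi_i(P^n(2^r))$ and $\pi_i(S^{n-1}\vee S^n)$ have the same number of summands $\mathbb Z/2^s$.
2. If $2^{r-1}A_i=0$, then
$$\pi_i(P^n(2^r))\cong A_i\oplus B_i.$$

**Corollary.** For every $n\ge3$, the isomorphism in part 2 holds in each of these cases:

- $i$ is arbitrary and $r\ge\max(i,3)$;
- $i\le n+5$ and $r\ge4$;
- $i\le n+13$ and $r\ge5$;
- $i\le n+18$ and $r\ge6$.

The main step is the following statement, whose hypothesis on $r$ does not depend on the degree.

**Theorem B.** Let $n\ge3$, $r\ge3$, $1\le s<r$ and $i\ge4$. On $\pi_i(-;\mathbb Z/2^s)$, the inclusion $S^{n-1}\to P^n(2^r)$ is injective and the pinch map $P^n(2^r)\to S^n$ is surjective.

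Theorem A removes the bounds on both $n$ and $i$ in the main theorems of [Z], at the price of a lower bound on $r$. It does not cover $r=1,2$, which [Z] does cover in its range. The formula is false for those values, and $2^{r-1}$ cannot in general be replaced by $2^r$. Section 7 gives these examples, tabulates new groups, and corrects two entries of [Z].

## 2. Notation and standard facts

Homology has coefficients in $\mathbb F_2$ unless stated otherwise. Nilpotent spaces are tacitly localized at 2. We abbreviate $P^k(q)$ to $P^k$.

For $m\ge2$, consider the fibration sequence of the pinch map:
$$\Omega S^{m+1}\xrightarrow{\ \partial\ }F_m\longrightarrow P^{m+1}\xrightarrow{\ p\ }S^{m+1}.$$
Let $j:S^m=p^{-1}(*)\to F_m$ be the canonical map. We write $F_m(q)$ when $q$ varies.

**Coefficients** [N]. For fixed $s\ge1$, put $G_i(Y)=\pi_i(Y;\mathbb Z/2^s)=[P^i(2^s),Y]$. For $i\ge3$ this is a group, with a natural exact sequence
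$$0\to\pi_i(Y)/2^s\to G_i(Y)\to\pi_{i-1}(Y)[2^s]\to0.\tag{2}$$
For $i\ge4$ it is abelian and is killed by $2^{\max(s,2)}$. If $4\mid q$ and $a,b\ge2$, then
$$P^a\wedge P^b\simeq P^{a+b}\vee P^{a+b-1}.\tag{3}$$

**The James construction** [J]. For connected $K$ there are natural equivalences $JK\simeq\Omega\Sigma K$ and $\Sigma JK\simeq\bigvee_{k\ge1}\Sigma K^{\wedge k}$. Define
$$H:JK\to J(K\wedge K),\qquad H(x_1\cdots x_k)=\prod_{a<b}x_a\wedge x_b,$$
with the factors ordered first by $a$ and then by $b$. Then $S^m\xrightarrow{E}JS^m\xrightarrow{H}JS^{2m}$ is a 2-local fibration. For odd $d$, the number $2^{d-1}$ kills $\operatorname{Tors}\pi_*(S^d)$.

**Gray's model** [G]. Let $Y\simeq S^m$ be the mapping cylinder of $q\iota_m$, with source $S=S^m\subset Y$. Let $J(Y,S)\subset JY$ consist of the words whose letters after the first lie in $S$. Then $F_m\simeq J(Y,S)$, and $j$ and $\partial$ correspond to the inclusions of $Y$ and $JS$. Moreover:
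$$F_m\simeq S^m\cup_{q[\iota,\iota]}e^{2m}\cup e^{3m}\cup\cdots,\qquad \partial E\gamma=j\circ q\iota\circ\gamma,\tag{4}$$
and $\partial$ has degree $\pm q$ on $H_{2m}(-;\mathbb Z)$.

**Degree maps.** Let $\alpha$ lie in $\pi_i(S^d)$ or in $G_i(S^d)$, with $i\ge4$. We use the distributive law given by the Hilton–Milnor theorem [Wh, Ch. XI]. All iterated Whitehead products of three or more copies of $\iota_d$ vanish 2-locally. The law therefore gives, for all integers $k$,
$$(k\iota)\circ\alpha=k\alpha+\binom k2\omega\alpha,\qquad \omega\alpha:=[\iota,\iota]\circ h_0\alpha,\tag{5}$$
where $h_0$ is the Hilton–Hopf invariant. It also gives
$$[\iota,\iota]\circ k\iota\circ h_0\alpha=k\,\omega\alpha.\tag{6}$$
Put $\sigma\alpha=(-\iota)\circ\alpha$. By (5), $\omega=1+\sigma$. By (6), $2\omega=0$ when $d$ is odd.

**Hopf invariants** [A]. For even $l$, the Hopf invariant on $\pi_{2l-1}(S^l)$ has image generated by $\epsilon(l)$. Here $\epsilon(l)=1$ for $l=2,4,8$, and $\epsilon(l)=2$ otherwise.

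## 3. The bottom cell injects

**Lemma 3.1.** If $t\ge\max(s,2)$ and $i\ge3$, then $j_*:G_i(S^m)\to G_i(F_m(2^t))$ is injective.

*Proof.* Use Gray's model for the degree $2^t$ map. Let $\Phi$ and $\Phi'$ be the homotopy fibres of $Y\to J(Y,S)$ and $Y\to JY$.

The map $H$ sends $Y$ to the base point and sends $J(Y,S)$ into $J(Y\wedge S)$. Hence the composite
$$\Phi\longrightarrow\Phi'\xrightarrow{\ \simeq\ }\Omega J(Y\wedge Y)$$
factors through $\Omega J(Y\wedge S)\to\Omega J(Y\wedge Y)$. On $G_i$, this last map is composition with $2^t\iota$ on $G_{i+2}(S^{2m+1})$. It is zero by (5), because $2^t$ kills the group, $\binom{2^t}2$ is even, and $2\omega=0$.

Thus $G_i(\Phi)\to G_i(\Phi')$ is zero. Since $\Phi\to Y$ factors through $\Phi'$, the map $G_i(\Phi)\to G_i(Y)$ is zero. Its image is $\ker j_*$. ∎

The next lemma refines James's observation that $\alpha-\sigma\alpha$ desuspends.

**Lemma 3.2.** Let $i\ge4$ and $\alpha\in G_{i+1}(S^{m+1})$. There is $\gamma\in G_i(S^m)$ with
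$$E\gamma=\alpha-\sigma\alpha\qquad\text{and}\qquad 2\omega\gamma=0.$$

*Proof.* Use the unlocalized sphere $S^m=\mathbb R^m\cup\{\infty\}$, and let $\tau$ be a coordinate reflection. Then $\tau\wedge\tau=Q_\pi$, where $Q_\phi\in SO(2m)$ is rotation through $\phi$ in a fixed plane.

Replace $H$ by the fibration $Z\to JS^{2m}$, $(x,\lambda)\mapsto\lambda(1)$, where
$$Z=\{(x,\lambda):x\in JS^m,\ \lambda\text{ a path in }JS^{2m}\text{ starting at }H(x)\}.$$
Its fibre $Z_0$ contains $S^m$, and $G_i(S^m)\cong G_i(Z_0)$.

Let $\ell_x$ be the path $J(Q_\phi)H(x)$ with $\phi$ running from $\pi$ down to $0$. It starts at $H(J(\tau)x)$. So
$$\theta(x,\lambda)=(J(\tau)x,\ \ell_x*\lambda)$$
defines a based map $Z\to Z$ over $JS^{2m}$. It corresponds to $J(\tau)$ under $Z\simeq JS^m$, and it restricts to $\tau$ on $S^m\subset Z_0$.

Up to reparametrization, $\theta^4$ fixes $x$ and prefixes to $\lambda$ the loop $J(Q_\phi)H(x)$, with $\phi$ running from $4\pi$ down to $0$. Since $\pi_1SO(2m)=\mathbb Z/2$, this loop of rotations is null-homotopic. Therefore $\theta^4$ is homotopic to the identity through based maps over $JS^{2m}$.

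Let $K=P^i(2^s)$. It is a double suspension, so $\operatorname{Map}_*(K,Z)\to\operatorname{Map}_*(K,JS^{2m})$ is both a fibration and a double loop map. The components of any nonempty fibre therefore form a torsor under $[K,Z_0]$. Thus two maps $a,a':K\to Z$ with the same projection have a difference class $\Delta(a,a')\in[K,Z_0]$. This class depends only on their vertical homotopy classes, maps to $[a]-[a']$ in $[K,Z]$, and satisfies
$$\Delta(a,a'')=\Delta(a,a')+\Delta(a',a''),\qquad\Delta(\theta a,\theta a')=\theta_*\Delta(a,a').$$

Let $a$ represent the adjoint of $\alpha$, and put $\gamma=\Delta(a,\theta a)$. Then $E\gamma=\alpha-\sigma\alpha$, and
$$0=\Delta(a,\theta^4a)=(1+\sigma+\sigma^2+\sigma^3)\gamma=2(1+\sigma)\gamma=2\omega\gamma.\qquad∎$$

**Lemma 3.3.** Let $t\ge\max(s,2)$, $i\ge4$ and $\alpha\in G_{i+1}(S^{m+1})$. Then $(2\iota)\circ\alpha$ lifts to $P^{m+1}(2^t)$.

*Proof.* Take $\gamma$ as in Lemma 3.2. By (5), $(2^t\iota)\circ\gamma=0$. So $E\gamma$ lifts, by (4). Also
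$$(2\iota)\circ\alpha=2\alpha+\omega\alpha=E\gamma+2\omega\alpha.$$
If $m+1$ is odd, then $2\omega\alpha=0$ and we are done.

Suppose $m+1$ is even. By (6), $2\omega\alpha=[\iota,\iota]\circ2\iota\circ h_0\alpha$. By the odd case, $2\iota\circ h_0\alpha$ lifts to $P^{2m+1}(2^t)$. By (3) there is a composite
$$P^{2m+1}(2^t)\longrightarrow\Sigma P^m(2^t)\wedge P^m(2^t)\xrightarrow{[1,1]}P^{m+1}(2^t)$$
whose first map has degree one on the top cell. By naturality of the Whitehead product, this composite covers $[\iota,\iota]:S^{2m+1}\to S^{m+1}$. Hence $2\omega\alpha$ lifts. ∎

**Proposition 3.4.** If $r\ge3$, $s<r$ and $i\ge3$, then $G_i(S^m)\to G_i(P^{m+1}(2^r))$ is injective.

*Proof.* Let $i\ge4$, and let $\xi$ be in the kernel. Then $j\xi=\partial\alpha$ in $G_i(F_m(2^r))$ for some $\alpha$.

There is a map $P^{m+1}(2^r)\to P^{m+1}(2^{r-1})$ that is the identity on $S^m$ and has degree 2 on the top cell. It induces a map of pinch fibrations, which gives
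$$j\xi=\partial\big((2\iota)\circ\alpha\big)\quad\text{in }G_i(F_m(2^{r-1})).$$
The right side is zero by Lemma 3.3 with $t=r-1$. Hence $\xi=0$ by Lemma 3.1.

For $i=3$, only $m=2,3$ matter, and $G_3(S^m)=\pi_3(S^m)/2^s$. The maps $\pi_3(S^2)\to\pi_3(P^3)=\mathbb Z/2q$ and $\pi_3(S^3)\to\pi_3(P^4)=\mathbb Z/q$ are onto. They are therefore isomorphisms mod $2^s$, and (2) finishes the proof. ∎

## 4. An EHP fibration for the fibre of the pinch map

Put
$$I(m)=\{m+1\}\cup\{m,2m,4m,\dots\}.$$

**Proposition 4.1.** Let $r\ge2$. For each $m\ge2$ there are a $(3m-2)$-connected finite type wedge $R_m$ of mod $q$ Moore spaces and maps
$$g:R_m\to F_m,\qquad\kappa:\Omega P^{m+1}\to\Omega R_m,\qquad h:\Omega F_m\to\Omega F_{2m}$$
with the properties below. Here $V_m$ and $T_m$ are the homotopy fibres of $R_m\to F_m$ and $R_m\to P^{m+1}$, and $\delta:\Omega F_m\to V_m$ is the connecting map. We also write $\kappa$ for its restriction to $\Omega F_m$.

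(a) $\kappa\circ\Omega g\simeq1$. Hence $\Omega F_m\simeq\Omega R_m\times V_m$ and $\Omega P^{m+1}\simeq\Omega R_m\times T_m$.

(b) $T_m$ has Poincaré series $\prod_{d\in I(m)}(1-z^{d-1})^{-1}$.

(c) $h\circ\Omega\partial\simeq\Omega\partial\circ\Omega H$.

(d) There is a homotopy fibration
$$\Omega S^m\xrightarrow{\ \Omega j\ }\Omega F_m\xrightarrow{(\kappa,\,\delta h)}\Omega R_m\times V_{2m}.$$

A splitting of the form (a) is due to Cohen [C], and the technique comes from Cohen, Moore and Neisendorfer [CMN]. We construct one explicitly because we need (d). The James–Hopf map that induces $h$ appears in [W] and [Z].

Let $X=P^m$. Its reduced homology is primitive; for $m=2$ this uses $4\mid q$. So $H_*(\Omega P^{m+1})$ is the primitively generated tensor algebra $T(u,v)$, with $|u|=m-1$ and $|v|=m$. The $r$-th Bockstein $\beta$ is the derivation with $\beta v=u$ and $\beta u=0$. The primitives form the free restricted Lie algebra $L(u,v)$.

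### Step 1: a free subalgebra

The elimination theorem [Bo, Ch. II, §2.9] gives, for a generator $x$ and a set $W$ of further generators,
$$L(x,W)=\langle x^{2^a}:a\ge0\rangle\oplus L(\operatorname{ad}_x^aW:a\ge0).\tag{7}$$
Angle brackets denote linear span. Apply (7) also to the free restricted Lie algebra on symbols $x^2,W,[x,W]$. Since $\operatorname{ad}_{x^2}=\operatorname{ad}_x^2$, comparison gives
$$L(x,W)=\langle x\rangle\oplus L(x^2,W,[x,W]).\tag{8}$$

Put $v_k=v^{2^k}$ and $u_k=\beta v_k$. Then $u_{k+1}=[u_k,v_k]$. Let $N_0=0$, and let $N_{k+1}$ be spanned by
$$\operatorname{ad}_{u_k}^av_{k+1},\ \ \operatorname{ad}_{u_k}^au_{k+1}\quad(a\ge1),\qquad \operatorname{ad}_{u_k}^ay,\ \ \operatorname{ad}_{u_k}^a[v_k,y]\quad(a\ge0),\tag{9}$$
where $y$ runs through a basis of $N_k$. Apply (8) with $x=v_k$, and then (7) with $x=u_k$. Inductively, (9) is a basis of $N_{k+1}$, and
$$L(u_k,v_k,N_k)=\langle v_k,\ u_k^{2^a}:a\ge0\rangle\oplus L(u_{k+1},v_{k+1},N_{k+1}).$$
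We have $N_k\subset N_{k+1}$. Put $N=\bigcup_kN_k$. The degrees of $u_k$ and $v_k$ tend to infinity, so
$$L(u,v)=\langle v_k,\ u_k^{2^a}:k,a\ge0\rangle\oplus L(N).\tag{10}$$

Each $N_k$ is closed under $\beta$ and acyclic, by induction. Indeed, $\beta$ pairs the first two families in (9). The third family spans a sum of shifted copies of the complex $N_k$. So does the fourth, modulo the third. Hence $N$ is acyclic.

Since $\operatorname{ad}_{v_k}=\operatorname{ad}_v^{2^k}$, each element of (9) is an ordinary Lie polynomial. It is homogeneous in each of $u$ and $v$, involves both letters, and has length at least 3. In particular, its degree is at least $3m-2$. Choose a basis $\{y_\lambda,\beta y_\lambda\}$ of $N$ consisting of such bihomogeneous elements.

### Step 2: the maps $g$ and $\kappa$

If $y_\lambda$ has length $w$, it lies in the homology image of the iterated Samelson product $X^{\wedge w}\to\Omega P^{m+1}$. By (3), $X^{\wedge w}$ is a wedge of Moore spaces. Every homology class of degree $e=|y_\lambda|$ in such a wedge is the image of the top class under a map from $P^e$: take a sum of summand inclusions and maps $P^e\to S^e\to P^{e+1}$.

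We obtain a map $P^{|y_\lambda|}\to\Omega P^{m+1}$ whose homology image is spanned by $y_\lambda$ and $\beta y_\lambda$. The adjoints give
$$R_m:=\bigvee_\lambda P^{|y_\lambda|+1}\longrightarrow P^{m+1}.$$
In loop homology this is the inclusion $T(N)\subset T(u,v)$. Its composite with $p$ is null: on each summand the adjoint factors through $(S^m)^{\wedge w}$, and $|y_\lambda|<wm$. Choose a lift $g:R_m\to F_m$.

We use the following observation. *A map $K\to K'$ of simply connected finite type wedges of mod $q$ Moore spaces has a left homotopy inverse if it is injective on $\beta$-cycles.* To see this, choose a subwedge $K''\subset K'$ whose bottom classes span a complement to the image of the cycles. Then $K\vee K''\to K'$ is an isomorphism on cycles. Both reduced homologies are $\beta$-acyclic, so the map is a homology isomorphism and hence an equivalence.

By the James splitting and (3), $\Sigma\Omega R_m$ and $\Sigma\Omega P^{m+1}$ are such wedges. The map $\Sigma\Omega S^m\to\Sigma\Omega P^{m+1}$ is the wedge of the bottom cell inclusions of the spaces $\Sigma X^{\wedge k}$. Each has order $q$, so the map extends over $K=\bigvee_{k\ge1}P^{k(m-1)+2}$.

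The classes $u^k$, $k\ge1$, are linearly independent modulo $T(N)$, because every monomial occurring in $N$ involves $v$. By the observation,
$$K\vee\Sigma\Omega R_m\to\Sigma\Omega P^{m+1}$$
has a left inverse. Compose it with the projection to $\Sigma\Omega R_m$ and the evaluation map to $R_m$, and let $\kappa$ be the adjoint. Then
$$\kappa\circ\Omega g\simeq1,\qquad\kappa\circ\Omega j\simeq*.\tag{11}$$
This proves (a).

### Step 3: the map $h$

Write $p$ also for the pinch map $X\to S^m$. Define
$$\hat h=J(1\wedge p)\circ H:JX\to J(X\wedge S^m)=JP^{2m}.$$
The identity $J(p\wedge1)\circ\hat h=H\circ J(p)$ holds strictly. So $\hat h$ induces a map of homotopy fibres $h:\Omega F_m\to\Omega F_{2m}$ satisfying (c). Both $\hat h$ and $J(p)$ are constant on $JS^{m-1}$, so
$$h\circ\Omega j\simeq*.\tag{12}$$

Use primes for the objects of Step 1 with $2m$ in place of $m$. We compute $\hat h_*:T(u,v)\to T(u',v')$; compare [CT].

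On $X^k$, the map $H$ is the ordered product of the projections to $X\wedge X$ indexed by the pairs $a<b$. The letters $u$ and $v$ are primitive. It follows that $H_*(x_1\cdots x_k)$ is the sum, over all partitions of $\{1,\dots,k\}$ into pairs $a<b$, of the ordered products of the classes $x_a\wedge x_b$. The map $1\wedge p$ sends $x\wedge v$ to $x'$ and $x\wedge u$ to $0$.

Let $D$ be the derivation with $Dv=1$ and $Du=0$. Sorting the partitions by the partner of the first letter gives
$$\hat h_*(xy)=x'\,\hat h_*(Dy)\qquad(x\in\{u,v\},\ y\in T(u,v)).$$
If $Dy=0$, induction on the length of a word $w$ now gives $\hat h_*(wy)=\hat h_*(w)\hat h_*(y)$. Thus $\hat h_*$ is multiplicative on the subalgebra $\ker D$.

This subalgebra contains $u$, $u_1$ and $v_1$. Hence it contains $N$ and all $u_k,v_k$ with $k\ge1$. We have $\hat h_*u=0$, $\hat h_*u_1=u'$ and $\hat h_*v_1=v'$. So $\hat h_*N_1=0$, and induction using (9) gives $\hat h_*N_{k+1}\subset N'_k$. Therefore
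$$\hat h_*L(N)\subset L(N'),\qquad\hat h_*(u_{k+1}^{2^a})=(u'_k)^{2^a}.\tag{13}$$

### Step 4: the fibration

Call a connected finite type space *exterior* if its mod 2 cohomology is an exterior algebra. Let $\mathcal P(Y)$ denote the primitives of $H_*Y$; they are dual to the indecomposables of $H^*Y$. We need three facts.

- $\Omega\Sigma K$ is exterior if $\tilde H_*K$ is primitive. This follows from the Poincaré–Birkhoff–Witt theorem.
- A product factor of an exterior space is exterior. Indeed, all squares vanish in each factor, so its cohomology is a quotient of the exterior algebra on its indecomposables. Comparing Poincaré series gives equality.
- Let $Y\to Z$ be a map of exterior spaces that is onto on $\mathcal P$, with $Z$ simply connected. Then its homotopy fibre is exterior, with primitives $\ker(\mathcal PY\to\mathcal PZ)$. Indeed, generators of $H^*Z$ map to part of a system of exterior generators of $H^*Y$. So $H^*Y\cong H^*Z\otimes\Lambda$ with $\Lambda$ exterior, and the Eilenberg–Moore spectral sequence identifies the cohomology of the fibre with $\Lambda$.

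By (a), $T_m$ is exterior with primitives $L(u,v)/L(N)$. Now (10) gives (b), since $|v_k|=2^km$ and $|u_k|=2^km-1$.

Applying the third fact to $\Omega p$ shows that $\Omega F_m$ is exterior, with
$$\mathcal P(\Omega F_m)=L(N)\oplus\langle u_k^{2^a}:k,a\ge0\rangle.$$
By (a), $V_m$ is exterior, and $\delta$ identifies $\mathcal P(V_m)$ with $\mathcal P(\Omega F_m)/L(N)$.

Consider $(\kappa,\delta h)$ on primitives. By (11), (12) and (13), it acts as follows:
$$y\mapsto(y,0)\ \ (y\in L(N)),\qquad u_{k+1}^{2^a}\mapsto\big(\kappa_*u_{k+1}^{2^a},\,(u_k')^{2^a}\big),\qquad u^{2^a}\mapsto0.$$
So it is onto, with kernel $\langle u^{2^a}:a\ge0\rangle=\mathcal P(\Omega S^m)$. Its target space is simply connected. By the third fact, its homotopy fibre is exterior with exactly these primitives.

By (11) and (12), $\Omega j$ lifts to this fibre. The lift is an isomorphism on primitives, hence on mod 2 cohomology. Both spaces are nilpotent and of finite type, so the lift is a 2-local equivalence. This proves (d). ∎

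### Two exact sequences

Let $\bar\pi_i(F_m)$ and $\bar\pi_i(P^{m+1})$ be the kernels of $\kappa_*$, and define $\bar G_i$ in the same way. They are complements to the summands coming from $R_m$. In particular, $\bar\pi_i(P^{m+1})\cong\pi_{i-1}(T_m)$, and $\bar\pi_i=\pi_i$ for $i\le3m-2$.

Removing the $R_m$ summands from the pinch fibration and from (d) gives long exact sequences
$$\cdots\to\pi_{i+1}(S^{m+1})\xrightarrow{\partial}\bar\pi_i(F_m)\to\bar\pi_i(P^{m+1})\to\pi_i(S^{m+1})\to\cdots,\tag{14}$$
$$\cdots\to\pi_i(S^m)\xrightarrow{j}\bar\pi_i(F_m)\xrightarrow{\bar h}\bar\pi_i(F_{2m})\to\pi_{i-1}(S^m)\to\cdots.\tag{15}$$
Here $\bar h$ is $h_*$ followed by projection, and $\bar h\partial=\partial H$. The same sequences hold for $G_*$.

## 5. Proof of Theorem B

Injectivity is Proposition 3.4. For surjectivity, fix $i\ge3$. We show that
$$\partial:G_{i+1}(S^{m+1})\to G_i(F_m)$$
is zero for all $m\ge2$.

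For $m>i$ the target is zero. So it suffices to deduce the case $m$ from the case $2m$.

Let $\alpha\in G_{i+1}(S^{m+1})$. We have $\kappa_*\partial\alpha=0$, because $\kappa$ factors through $\Omega P^{m+1}$. We have $h_*\partial\alpha=\partial H\alpha=0$ by the case $2m$. By Proposition 4.1(d), $\partial\alpha=j\xi$ for some $\xi\in G_i(S^m)$. Then $\xi$ maps to zero in $G_i(P^{m+1})$. By Proposition 3.4, $\xi=0$. ∎

## 6. Proof of Theorem A

### Reduction to the spaces $T_m$

Apply the Hilton–Milnor theorem and (3) repeatedly. Through any given range of dimensions, this expresses $\Omega R_m$ as a finite product of spaces $\Omega P^{l+1}$ with $l>m$. Iterating Proposition 4.1(a) then expresses $\Omega P^n$, through any range, as a product of spaces $T_m$.

By Proposition 4.1(b) and comparison of Poincaré series, the multiplicities of the $T_m$ satisfy (1). So they are the numbers $c_m$. Writing $\Theta_i(m)=\bar\pi_i(P^{m+1})$, we obtain
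$$\pi_i(P^n)\cong\bigoplus_m\Theta_i(m)^{c_m}.$$
All these groups are finite.

Put $A_i(m)=\bigoplus_{d\in I(m)}\operatorname{Tors}\pi_i(S^d)$. Let $B_i(m)$ be cyclic of order
$$b=\begin{cases}q& i=m,\\ \epsilon(m+1)\,q& i=2m\text{ with }m\text{ odd},\\ 2q/\epsilon(l)& i=2l-1\text{ with }l=2^km\text{ even},\ k\ge0,\\ 1&\text{otherwise.}\end{cases}$$
By (1),
$$A_i\cong\bigoplus_mA_i(m)^{c_m},\qquad B_i\cong\bigoplus_mB_i(m)^{c_m}.$$
So it suffices to prove both parts of Theorem A for $\Theta_i(m)$, $A_i(m)$ and $B_i(m)$.

If $i\le m$ or $i\le3$, both parts follow from $\pi_m(P^{m+1})=\mathbb Z/q$ and $\pi_3(P^3)=\mathbb Z/2q$.

### Part 1

Let $1\le s<r$ and $i\ge4$. By Section 5 and Lemma 3.1, the sequences (14) and (15) for $G_*$ break into short exact sequences. Hence
$$|\bar G_i(P^{m+1})|=\prod_{d\in I(m)}|G_i(S^d)|.\tag{16}$$

Let $a_i=1$ if $B_i(m)\ne0$, and $a_i=0$ otherwise. By Serre's theorem, the infinite cyclic summands of $\bigoplus_{d\in I(m)}\pi_*(S^d)$ occur in the following pairs of degrees:

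- $(m,m+1)$;
- $(2m,2m+1)$, if $m$ is odd;
- $(2l-1,2l)$, for each even $l=2^km$.

So the rank in degree $i$ is $a_i+a_{i-1}$. Put
$$x_i=|\Theta_i(m)/2^s|,\qquad y_i=|(A_i(m)\oplus B_i(m))/2^s|=2^{sa_i}|A_i(m)/2^s|.$$
A finite abelian group $G$ satisfies $|G[2^s]|=|G/2^s|$. Thus (2) turns (16) into
$$x_ix_{i-1}=y_iy_{i-1}.$$
Since $x_3=y_3$, we get $x_i=y_i$ for all $i$. The orders $|G/2^s|$ for $s\le r-1$ determine $G/2^{r-1}$ up to isomorphism. This proves part 1.

### Part 2

**Lemma 6.1.** Let $r\ge3$ and $i>m$. Then $|\Theta_i(m)|\le b\,|A_i(m)|$, and $\Theta_i(m)$ has an element of order at least $b$.

*Proof.* Let $C=\bar\pi_i(F_m)/\operatorname{im}\partial$. By (14), $C$ is a subgroup of $\Theta_i(m)$, and the quotient embeds in $\operatorname{Tors}\pi_i(S^{m+1})$. It suffices to show that $C$ maps onto $\mathbb Z/b$ and that
$$|C|\le b\prod_{k\ge0}|\operatorname{Tors}\pi_i(S^{2^km})|.\tag{17}$$

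*Case 1: $m$ is odd and $i=2m$.* Here $q[\iota,\iota]=0$. By (4),
$$\bar\pi_i(F_m)=\pi_{2m}(F_m)=\pi_{2m}(S^m)\oplus\mathbb Z_{(2)},$$
and the second coordinate is the Hurewicz homomorphism. The Hurewicz image of $\pi_{2m}(\Omega S^{m+1})$ has index $\epsilon(m+1)$, and $\partial$ has degree $\pm q$ on $H_{2m}$. So $C$ maps onto $\mathbb Z/b$, with kernel a quotient of $\pi_{2m}(S^m)$. Both claims follow.

*Case 2: all other $i>m$.* Rationally $F_m\simeq\Omega S^{m+1}$, so $\bar\pi_i(F_m)$ is finite. Filter it by the kernels of the iterates $\bar h^k$. By (15), the successive quotients are finite subgroups of $j_*\pi_i(S^l)\subset\pi_i(F_l)$, for $l=m,2m,4m,\dots$.

- If $i=l$, this group is infinite cyclic, so the quotient is zero.
- If $i=2l-1$ with $l$ even, this group is $\pi_i(S^l)/\langle q[\iota,\iota]\rangle$, by (4). It has order $b\,|\operatorname{Tors}\pi_i(S^l)|$.
- Otherwise $\pi_i(S^l)$ is finite.

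This proves (17).

It remains to map $C$ onto $\mathbb Z/b$ when $i=2l-1$ with $l=2^km$ even. The Hopf invariant divided by $\epsilon(l)$ defines a surjection
$$\chi:\bar\pi_i(F_l)=\pi_i(S^l)/\langle q[\iota,\iota]\rangle\longrightarrow\mathbb Z/b.$$
Every element of $\pi_{2l}(S^{l+1})$ is a suspension, and composition with $q\iota$ multiplies Hopf invariants by $q^2$. So $\chi\partial=0$, by (4). Since $\bar h\partial=\partial H$, the homomorphism $\chi\bar h^k$ factors through $C$. It is onto if $k=0$, so assume $k\ge1$.

Suppose $\epsilon(l)=2$. By Lemma 3.1 with $s=t=r$, each $\bar h$ is onto on homotopy with $\mathbb Z/q$ coefficients. By (2), an element killed by $q$ therefore lifts through $\bar h$ to an element killed by $q$. Apply this $k$ times to $j[\iota_l,\iota_l]$, which is killed by $q$ and has $\chi=\pm1$. Thus $\chi\bar h^k$ is onto.

Suppose $\epsilon(l)=1$. Then $(m,l)$ is $(2,4)$, $(4,8)$ or $(2,8)$. By (15), the obstructions to lifting lie in the kernel of $j_*$ on one of $\pi_6(S^2)$, $\pi_{14}(S^4)$, $\pi_{14}(S^2)$. By (2) and Lemma 3.1 with $s=t=r$, these kernels consist of multiples of $q$. The three groups are killed by 8 [To], so the obstructions vanish. ∎

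Now write $\Theta=\Theta_i(m)$, $A=A_i(m)$ and $q'=2^{r-1}$, and assume $q'A=0$.

If $b=1$, then $\Theta/q'\cong A$ by part 1, and $|\Theta|\le|A|$ by the lemma. So $\Theta\cong A$.

If $b>1$, then $\Theta/q'\cong A\oplus\mathbb Z/q'$. By the lemma, $q'\Theta$ has order at most $b/q'$ and contains an element of that order. So $q'\Theta$ is cyclic of order $b/q'>1$. Hence $\Theta\cong\mathbb Z/b\oplus A'$ with $q'A'=0$. Reducing mod $q'$ and cancelling $\mathbb Z/q'$ gives $A'\cong A$. This proves Theorem A. ∎

### Proof of the Corollary

For the first case we show that $2^{i-1}$ kills $\operatorname{Tors}\pi_i(S^d)$ for all $d<i$. For odd $d$ this follows from James's bound.

Let $d$ be even. If $i\le2d-1$, every torsion element is a suspension, so it is killed by $2^{d-2}$. If $i\ge2d$, write $2\alpha=(\alpha-\sigma\alpha)+\omega\alpha$. The first term is a suspension, and the second factors through $S^{2d-1}$. So $2^{2d-1}\alpha=0$, and $2d-1\le i-1$.

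For the other cases, $A_i$ involves only stems at most $i-n+1$. By Toda's tables [To], the 2-torsion of $\pi_{d+k}(S^d)$ is killed by 8 for $k\le6$, by 16 for $k\le14$, and by 32 for $k\le19$. ∎

## 7. Explicit groups and comparison with earlier work

The following lists give the dimensions $d\le n+18$ with $e_d\neq0$. A superscript is the multiplicity $e_d$ when it exceeds 1.

- $n=4$: $3,4,6,8,9,10,11,12^2,13^2,14^3,15^3,16^4,17^5,18^7,19^8,20^{11},21^{13},22^{17}$.
- $n=5$: $4,5,8,11,12,14,15,16,17,18^2,19^2,20^2,21^2,22^3,23^3$.
- $n=6$: $5,6,10,14,15,18,19,20,22,23^2,24^2$.
- $n=7$: $6,7,12,17,18,22,23,24$.
- $n=8$: $7,8,14,20,21,26$.

Substituting Toda's tables into Theorem A gives the table below. Each column starts in the first degree not covered by [Z] and ends at $n+18$. An entry $k_1,\dots,k_\ell\,;\,a,a'$ means
$$\pi_i(P^n(2^r))\cong\bigoplus_{s=1}^{\ell}(\mathbb Z/2^s)^{k_s}\oplus(\mathbb Z/2^r)^a\oplus(\mathbb Z/2^{r+1})^{a'}\qquad\text{for }r\ge\max(3,\ell+1).$$
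For every $r\ge3$, the same formula holds after reduction mod $2^{r-1}$.

| $i$ | $n=4$ | $n=5$ | $n=6$ | $n=7$ | $n=8$ |
|---|---|---|---|---|---|
| 11 | 3,0,1 ; 1,0 | | | | |
| 12 | 6,0,1 ; 1,0 | | | | |
| 13 | 7,2,1 ; 1,0 | | | | |
| 14 | 9,2,3 ; 2,0 | | | | |
| 15 | 16,1,3 ; 1,1 | 7,1,3 ; 0,1 | | | |
| 16 | 19,0,3,1 ; 2,0 | 14,0,1 ; 0,0 | | | |
| 17 | 19,1,5,1 ; 3,0 | 13,0,2 ; 1,0 | | | |
| 18 | 21,0,6,2 ; 4,0 | 8,0,4,1 ; 1,0 | | | |
| 19 | 25,0,6,2 ; 5,0 | 9,0,2,1 ; 1,0 | 7 ; 1,0 | | |
| 20 | 33,3,6,2 ; 6,0 | 15,0,1 ; 1,0 | 7,2 ; 0,0 | 5,1,1 ; 0,0 | |
| 21 | 41,4,9,3 ; 7,0 | 16,2,3,1 ; 1,0 | 6,1,2,1 ; 0,0 | 4,2,2 ; 0,0 | |
| 22 | 51,4,12,4 ; 10,0 | 15,3,5,2 ; 1,1 | 7,2,2,1 ; 1,0 | 6,0,2 ; 1,0 | 7,1,2,1 ; 0,0 |
| 23 | | 24,1,5,1 ; 2,0 | 13,0,2 ; 1,0 | 10,0,1 ; 1,0 | 13,0,2 ; 0,0 |
| 24 | | | 12,0,2,1 ; 1,0 | 11,0,1,1 ; 0,0 | 12,0,1 ; 0,0 |
| 25 | | | | 7,0,3,1,1 ; 0,0 | 6,0,2 ; 0,0 |
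| 26 | | | | | 3,0,3 ; 1,0 |

**Comparison with [Z].** Wherever part 2 of Theorem A applies, it agrees with Tables 1–5 of [Z], apart from two entries of Table 4.

- For $r\ge4$ we obtain $\pi_{15}(P^7(2^r))\cong(\mathbb Z/2)^6\oplus\mathbb Z/8$. This agrees with the calculation in the body of [Z], so the table entry is a misprint.
- For $n=7$ we have $A_{17}=\pi_{17}(S^6)\oplus\pi_{17}(S^7)$ and $c_{17}=1$. Hence, for $r\ge4$,
$$\pi_{17}(P^7(2^r))\cong\mathbb Z/2\oplus\mathbb Z/4\oplus(\mathbb Z/8)^2\oplus\mathbb Z/2^r.$$
In [Z] the last summand is given as $\mathbb Z/8$.

**Sharpness.** Known groups show that the hypotheses of Theorem A cannot be weakened uniformly.

- Part 1 fails for $r=1$. For $n\ge4$ we have $\pi_{n+1}(P^n(2))=\mathbb Z/4$, while $A_{n+1}=(\mathbb Z/2)^2$.
- Part 1 fails for $r=2$. By [Z], $\pi_8(P^4(4))$ has four cyclic summands, while $A_8\oplus B_8$ has five.
- Neither part holds with $2^r$ in place of $2^{r-1}$. By [Z], $\pi_{14}(P^8(8))\cong\mathbb Z/2\oplus\mathbb Z/4\oplus\mathbb Z/16$, while $A_{14}\oplus B_{14}\cong\mathbb Z/2\oplus(\mathbb Z/8)^2$.

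## References

[A] J. F. Adams, *On the non-existence of elements of Hopf invariant one*, Ann. of Math. 72 (1960).

[ACL] S. Amelotte, F. R. Cohen, Y. Luo, *Infinite families of higher torsion in the homotopy groups of Moore spaces*, arXiv:2111.03944.

[B] G. Boyde, *$\mathbb Z/p^r$-hyperbolicity via homology*, arXiv:2106.03516.

[Bo] N. Bourbaki, *Lie Groups and Lie Algebras*, Chapters 1–3.

[C] F. R. Cohen, *Applications of loop spaces to some problems in topology*, in Advances in Homotopy Theory, LMS Lecture Note Ser. 139 (1989).

[CMN] F. R. Cohen, J. C. Moore, J. A. Neisendorfer, *Torsion in homotopy groups*, Ann. of Math. 109 (1979); *Exponents in homotopy theory*, Ann. of Math. Studies 113 (1987).

[CT] F. R. Cohen, L. R. Taylor, *Homology of function spaces*, Math. Z. 198 (1988).

[G] B. Gray, *On the homotopy groups of mapping cones*, Proc. London Math. Soc. 26 (1973).

[HW] R. Huang, J. Wu, *Exponential growth of homotopy groups of suspended finite complexes*, arXiv:1706.02918.

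[J] I. M. James, *Reduced product spaces*, Ann. of Math. 62 (1955); *The suspension triad of a sphere*, ibid. 63 (1956); *On the suspension sequence*, ibid. 65 (1957).

[N] J. A. Neisendorfer, *Algebraic Methods in Unstable Homotopy Theory*, Cambridge University Press, 2010.

[Th] S. D. Theriault, *Homotopy exponents of mod $2^r$ Moore spaces*, Topology 47 (2008).

[To] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Princeton University Press, 1962.

[W] J. Wu, *Homotopy theory of the suspensions of the projective plane*, Mem. Amer. Math. Soc. 162 (2003), no. 769.

[Wh] G. W. Whitehead, *Elements of Homotopy Theory*, Springer, 1978.

[YLW] J. Yang, F. Lei, J. Wu, *A "periodicity" phenomenon for attaching maps of suspended two-cell complexes*, arXiv:2509.21444.

[Z] Z. Zhu, *The unstable homotopy groups of 2-cell complexes*, arXiv:2410.20416.
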